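\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pr}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lcx}{\leqslant_{\mathrm{cx}}}

\numberwithin{equation}{section}

\begin{document}

\title[A termwise proof of Ra\c{s}a's inequality]{A termwise proof of Ra\c{s}a's inequality for Bernstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inequality for Bernstein polynomials and convex functions, conjectured by Ioan Ra\c{s}a, was proved in 2016 by Mrowiec, Rajba and W\k{a}sowicz. Shorter proofs were then obtained with generating functions and with a coupling of random variables. We show that neither tool is needed: after three sums equal to zero are inserted, every term of Ra\c{s}a's sum is non-negative. We also prove the version with $m$ points in a few lines, by ranking independent uniform random variables.
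\end{abstract}

\subjclass[2020]{Primary: 26D15; Secondary: 26A51, 41A36, 60E15}
\keywords{Bernstein polynomials, Ra\c{s}a's inequality, convex functions, sign change, binomial distribution, convex ordering}

\maketitle

\section{Introduction}

For $n\in\N$ and $x\in[0,1]$ write
\[
 b_{n,i}(x)=\binom{n}{i}x^i(1-x)^{n-i}\,,\quad i=0,1,\dots,n\,.
\]
These are the Bernstein fundamental polynomials; they are non-negative and add up to~$1$. The following question of Ioan Ra\c{s}a had been open for a quarter of a century when it was recorded in \cite[Problem~2, p.~164]{CUTS}.

\begin{pr}
Is it true that
\begin{equation}\label{eq:Rasa}
 \sum_{i,j=0}^n\bigl(b_{n,i}(x)b_{n,j}(x)+b_{n,i}(y)b_{n,j}(y)-2b_{n,i}(x)b_{n,j}(y)\bigr)f\left(\frac{i+j}{2n}\right)\ge 0
\end{equation}
whenever $f\in C\bigl([0,1]\bigr)$ is convex and $x,y\in[0,1]$?
\end{pr}

Mrowiec, Rajba and W\k{a}sowicz \cite[Theorem~8]{MRW} showed that it is. Our purpose is to give a simpler proof of their theorem.

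We first describe the earlier proofs. For probability distributions $\mu,\nu$ with finite support, write $\mu\lcx\nu$ if $\int\varphi\,\mathrm{d}\mu\le\int\varphi\,\mathrm{d}\nu$ for every convex $\varphi:\R\to\R$. In this notation \eqref{eq:Rasa} reads
\begin{equation}\label{eq:cx}
 \mu*\nu\lcx\tfrac12(\mu*\mu+\nu*\nu)
\end{equation}
for the binomial distributions $\mu=B(n,x)$ and $\nu=B(n,y)$. In~\cite{MRW} this relation is derived from Hoeffding's convex concentration inequality and Ohlin's Lemma. Abel~\cite{Abel} found an elementary proof. He expresses the sum in \eqref{eq:Rasa} through the second differences of~$f$ and finds the signs of their coefficients by factorizing a generating function. This method was developed by Gavrea~\cite{Gav}, and a necessary and sufficient condition for \eqref{eq:cx} is given in~\cite{KR3}.

The simplest earlier proof known to us, and the closest to ours, is due to Komisarski and Rajba \cite[Theorem~2.3]{KR1}. They quote that binomial distributions are comparable in the usual stochastic order, and that comparable distributions can be realized by random variables $X\le Y$ on one probability space. They take two independent copies of the pair $(X,Y)$, apply the four-point inequality for convex functions to the four resulting sums, and pass to expectations.

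Of these steps we keep only the four-point inequality, that is, the fact that a convex function has non-decreasing increments. The idea is that it can be applied to the summands of \eqref{eq:Rasa} themselves, once they are centred at the index where $b_{n,i}(y)-b_{n,i}(x)$ changes sign. The proof is then one identity between finite sums and a comparison of signs. It needs no random variables, stochastic orders, generating functions or derivatives, and it quotes no result. Centring at a sign change is a classical device for single sums: it lies behind the cut criterion of Karlin and Novikoff~\cite{KN} and behind Ohlin's Lemma. Here it is used in both indices at once, and we know of no earlier proof of \eqref{eq:Rasa} along these lines.

Section~\ref{sec2} contains the whole proof. In Section~\ref{sec3} we note what it gives for other distributions. Section~\ref{sec4}, which is independent of the other two, treats the extension of \eqref{eq:Rasa} to $m$ points.

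\section{The problem of Ioan Ra\c{s}a}\label{sec2}

\begin{thm}\label{th:Rasa}
The inequality \eqref{eq:Rasa} holds for every $n\in\N$, every convex function $f:[0,1]\to\R$ and all $x,y\in[0,1]$.
\end{thm}

\begin{proof}
Put $a_k=f\bigl(\frac{k}{2n}\bigr)$ and $d_i=b_{n,i}(y)-b_{n,i}(x)$. Since $a_{i+j}$ is symmetric in $i,j$, the sum in \eqref{eq:Rasa} equals $\sum_{i,j}d_id_ja_{i+j}$. This is a symmetric polynomial in $x,y$, so by continuity we may assume that $0<x<y<1$.

We have $\sum_i d_i=0$, and the ratio $b_{n,i}(y)/b_{n,i}(x)=\bigl(\frac yx\bigr)^i\bigl(\frac{1-y}{1-x}\bigr)^{n-i}$ increases with~$i$. Hence there is $p\in\{0,\dots,n\}$ such that $d_i\le0$ for $i<p$ and $d_i\ge0$ for $i\ge p$. Now
\begin{equation}\label{eq:key}
 \sum_{i,j=0}^n d_id_j\,a_{i+j}=\sum_{i,j=0}^n d_id_j\,\bigl[(a_{i+j}-a_{p+j})-(a_{i+p}-a_{2p})\bigr]\,,
\end{equation}
because each inserted term is free of $i$ or of $j$, and $\sum_i d_i=0$. By convexity, $a_{i+t}-a_{p+t}$ is non-decreasing in~$t$ if $i\ge p$, and non-increasing if $i<p$. So the square bracket is non-negative when $i,j\ge p$ or $i,j<p$, and non-positive otherwise. The same is true of $d_id_j$. Thus every summand on the right of \eqref{eq:key} is non-negative.
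\end{proof}

\begin{rem}\label{rem:cx}
Taking $f(t)=\varphi(2nt)$ with $\varphi:\R\to\R$ convex, we obtain \eqref{eq:cx} for $\mu=B(n,x)$ and $\nu=B(n,y)$. This is the probabilistic form of the result, stated as Theorem~3 in~\cite{MRW}.
\end{rem}

\section{Two distributions in a general case}\label{sec3}

The binomial coefficients played no part above. Let $\mu,\nu$ be any probability distributions on $\{0,\dots,n\}$ and put $d_i=\nu(\{i\})-\mu(\{i\})$. If the sequence $(d_i)$ changes sign at most once, then the identity \eqref{eq:key} proves \eqref{eq:cx} in the same way, after interchanging $\mu$ and $\nu$ if necessary. This statement is also covered by \cite[Theorem~2.3]{KR1}. The counterexample of Mrowiec, Rajba and W\k{a}sowicz shows that a second sign change cannot be allowed.

\begin{exmp}[{\cite[Example~10]{MRW}}]
Let $\mu=\frac12(\delta_1+\delta_3)$ and $\nu=\frac12(\delta_0+\delta_4)$. Then $(d_0,\dots,d_4)=\frac12(1,-1,0,-1,1)$ changes sign twice, and
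\[
 \sum_{i,j=0}^4 d_id_j\,|i+j-4|=-1\,.
\]
Hence \eqref{eq:cx} fails.
\end{exmp}

\section{An extension of the problem of Ra\c{s}a}\label{sec4}

An analogue of \eqref{eq:Rasa} for $m$ points appears in \cite[Theorem~12]{MRW}. In~\cite{KR1} it is deduced from a Muirhead type theorem for the convex order. It also follows from the proposition below, which Komisarski and Rajba \cite[Theorem~2.2]{KR2} obtained from Hoeffding's inequality and the convexity of the Bernstein polynomial
\[
 (B_Nf)(t)=\sum_{r=0}^N b_{N,r}(t)f\left(\frac rN\right).
\]
We prove the proposition without either of these facts. The pointwise estimate \eqref{eq:rank} is the one behind the greedy algorithm of Edmonds~\cite{Edm} and Shapley's theorem on convex games~\cite{Sha}. Averaging increments over a random order is familiar from the Shapley value (cf.~\cite{Owen}).

\begin{prop}\label{prop:rank}
Let $S$ be a sum of $N$ independent Bernoulli random variables with parameters $t_1,\dots,t_N\in[0,1]$. If $f:[0,1]\to\R$ is convex, then
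\[
 \E f\left(\frac SN\right)\le\frac1N\sum_{k=1}^N(B_Nf)(t_k)\,.
\]
\end{prop}

\begin{proof}
Subtracting a constant, assume that $f(0)=0$. The increments $w_r=f\bigl(\frac rN\bigr)-f\bigl(\frac{r-1}N\bigr)$ satisfy $w_1\le\dots\le w_N$. Let $U_1,\dots,U_N$ be independent and uniformly distributed on $(0,1)$. They are almost surely distinct; let $R_k$ be the rank of $U_k$ in increasing order. We may take $S$ to be the number of elements of $A=\{k:U_k\le t_k\}$. The ranks $R_k$, $k\in A$, are $S$ distinct positive integers, so
\begin{equation}\label{eq:rank}
 f\left(\frac SN\right)=w_1+\dots+w_S\le\sum_{k\in A}w_{R_k}\,.
\end{equation}
By symmetry, $g(t)=\E\bigl(w_{R_k}\mathbf{1}_{\{U_k\le t\}}\bigr)$ does not depend on~$k$. Taking expectations in \eqref{eq:rank} gives $\E f(S/N)\le\sum_k g(t_k)$. If all the $t_k$ have a common value~$t$, then the ranks in question are exactly $1,\dots,S$, and \eqref{eq:rank} is an equality. Therefore $(B_Nf)(t)=Ng(t)$ for every $t\in[0,1]$, and the assertion follows.
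\end{proof}

\begin{thm}\label{th:ext}
Let $m,n\in\N$ and $x_1,\dots,x_m\in[0,1]$. For every convex function $f:[0,1]\to\R$,
\[
 \sum_{i_1,\dots,i_m=0}^n\left(\sum_{l=1}^m\prod_{s=1}^m b_{n,i_s}(x_l)-m\prod_{s=1}^m b_{n,i_s}(x_s)\right)f\left(\frac{i_1+\dots+i_m}{mn}\right)\ge0\,.
\]
\end{thm}

\begin{proof}
Let $N=mn$, and let the list $t_1,\dots,t_N$ consist of $n$ copies of each of $x_1,\dots,x_m$. Grouping the Bernoulli variables into $m$ blocks of length~$n$, we get
\[
 \E f\left(\frac SN\right)=\sum_{i_1,\dots,i_m=0}^n\ \prod_{s=1}^m b_{n,i_s}(x_s)\,f\left(\frac{i_1+\dots+i_m}{mn}\right).
\]
The same formula with every $x_s$ replaced by $x_l$ expresses $(B_Nf)(x_l)$. Hence the sum in the theorem equals $\sum_{l=1}^m(B_Nf)(x_l)-m\,\E f(S/N)$, which is non-negative by Proposition~\ref{prop:rank}.
\end{proof}

\end{document}
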